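\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Prop}{Proposition}
\newtheorem{Teo}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}

\newcommand{\D}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KS}{\mathcal{K}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{Separation of Hamilton-Jacobi equation across the singular surfaces of real and complex variables on spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The real or complex variables that separate the geodesic Hamilton-Jacobi equation in indefinite signature break down on singular hypersurfaces. For every orthogonal separable web on a space of constant curvature, of any dimension and signature, we determine exactly the points near which a separated complete integral exists. The exceptional set has codimension at least two, apart from explicit null hyperplanes. On three-dimensional Minkowski space it has dimension at most one for all webs. We also determine the topology of the domains of the complex variables, up to finite coverings, and their monodromy.
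\end{abstract}

\section{\large Introduction}

An orthogonal web that separates the geodesic Hamilton-Jacobi (HJ) equation on an $n$-dimensional manifold is encoded by its Killing-St\"ackel (KS) algebra, the $n$-dimensional space of the Killing two-tensors that it diagonalizes \cite{E,Ben}. If the metric is indefinite, these tensors may have non-real eigenvalues on open sets. Degiovanni and Rastelli developed separation in complex variables for such regions \cite{DR1}. In \cite{DR2} they showed, for one web of three-dimensional Minkowski space, that these variables continue the real coordinates to the complement of the singular surfaces, and they left the general case open.

Much is now known away from the singular points. On spaces of constant curvature all separable webs come from concircular tensors \cite{RM,RMV}, and three-dimensional Minkowski space has 45 of them \cite{VM}. Bolsinov, Konyaev and Matveev \cite{BKM} proved that the list of \cite{KMR} is complete in all dimensions and signatures, complex variables included; their description holds near almost every point. On the singular set there are partial results. The horizons of 31 coordinate systems are constructed in \cite{Hi}, and confocal quadrics of pseudo-Euclidean spaces are studied in \cite{KT,DrR}. Akpan \cite{Ak} classifies the singularities of separation coordinates in dimension two. For Benenti systems, the points where the eigenvalues collide but the generating tensor remains cyclic are treated in \cite{BKM5}, and the behaviour of coordinates and Killing tensors across singularities is posed as a problem in \cite[\S 9.2]{BKMp}.

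In the present paper we treat all KS algebras on all spaces of constant curvature, with or without ignorable coordinates. We show that the singular surfaces excluded in \cite{DR2} are in general no obstacle to separation: a real analytic separated complete integral exists near a point if and only if the point lies outside an explicit \emph{focal set} (Theorem \ref{main}). The focal set has codimension at least two, except for certain null hyperplanes, and these occur for none of the 45 webs of three-dimensional Minkowski space (Theorem \ref{size}). Moreover, the symmetric functions of the variables define a finite covering (Theorem \ref{cover}). This gives the monodromy of the complex variables: they are single-valued in Lorentzian signature, as in \cite{DR2}, but need not be so in signature $(2,2)$.

Section 2 recasts the known classification in the global form that we need. The new results are in Sections 3 and 4, and Section 5 contains the examples.

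\section{\large Definitions and first results}

Let $V_0$ be the complexification of a real vector space of dimension $n+1\geq3$, with a real symmetric form $G$ of corank at most one. Symmetric forms on a space $V$ are also regarded as maps $V\to V^*$. For a subspace $V\subset V_0$ of dimension $d_V+1\geq2$, on which $G$ has corank at most one, we fix a basis and set, for $x\in V^*$,
$$
q_V(x)=x^T\adj(G|_V)\,x,\qquad E=E_V(x)=\{\xi\in V:\ \xi(x)=0\}.
$$
Functions on $V^*$ are extended to the dual of any larger space through the restriction $x\mapsto x|_V$. For $x\neq0$, the form $G|_E$ is nondegenerate exactly when $q_V(x)\neq0$. Its inverse is then a form $\gamma_V$ on $E^*=V^*/\C x$.

Let $Q_V$ be a component of a nonzero level set of $q_V$. Its tangent space at $x$ is identified with $V^*/\C x$, and $\gamma_V$ is its standard metric of constant curvature. Indeed, $Q_V$ is a quadric $G^{-1}(x,x)=\mathrm{const}$ if $G|_V$ is nondegenerate, and a flat hyperplane $r_V=\mathrm{const}$ if $G|_V$ has kernel $\C r_V$. Our real space $(Q,g)$ is a connected component of the set of real points of $Q_{V_0}$. All pseudo-Euclidean spaces and pseudo-spheres are obtained in this way.

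We use two classical facts, which pass to the complex spaces by analytic continuation. First, the local Killing two-tensors of $Q_V$, as functions $K(x,v)$ of position and velocity, are the quadratic forms in the components of $x\wedge v$ \cite{Th}. In particular they are defined for all $x,v\in V^*$. Second, for $d_V\ge2$ the local solutions of the concircular equation $\nabla_kL_{ij}=\alpha_ig_{jk}+\alpha_jg_{ik}$ are the operators
\begin{equation}\label{L}
L=(G|_E)^{-1}A|_E ,
\end{equation}
where $A$ is a symmetric form on $V$ \cite{Cr,RMV}.

A \emph{KS algebra} $\KS$ on $Q$ is an $n$-dimensional space of Killing tensors, containing $g$, which on some open set are pointwise independent and diagonal in real or complex variables $(z^i)$, in the sense of \cite{DR1}. Its elements are in involution. Its \emph{singular set} $\Sigma$ consists of the points where no element has $n$ distinct eigenvalues. Commutativity and the vanishing of the Haantjes torsion are analytic identities, so holomorphic diagonalizing coordinates exist near every point outside $\Sigma$. We use the same definitions, with holomorphic coordinates, on each $Q_V$.

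If $g=\sum H_i(\D z^i)^2$ and $h_{ij}=\partial_j\log H_i$ for $i\neq j$, the eigenvalues $k_i$ of a diagonal Killing tensor are characterized by the Killing-Eisenhart equations
\begin{equation}\label{KE}
\partial_ik_i=0,\qquad \partial_jk_i=(k_i-k_j)h_{ij}.
\end{equation}
A solution is determined by its value at one point. Hence $\KS$ contains all the diagonal Killing tensors, and at a point outside $\Sigma$ its values are all the diagonal tensors.

The next lemma is due to \cite{RM}; see also \cite{BKM}. We include a proof because we need it over $\C$.

\begin{Lem}\label{conc}
For every KS algebra on $Q_V$, $d_V\geq2$, there is a form $A\notin\C\, G|_V$ such that $L$ is diagonal in the variables $(z^i)$. The $i$-th eigenvalue of $L$ depends on $z^i$ only, and its multiple eigenvalues are constant.
\end{Lem}

\begin{proof}
For a diagonal tensor with eigenvalues $\mu_i$, the concircular equation says that $\mu_i=\mu_i(z^i)$ and
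\begin{equation}\label{mu}
\partial_j\mu_j=(\mu_j-\mu_i)h_{ij}\qquad(i\neq j).
\end{equation}
This implies the last assertion. We look for a solution in which the $\mu_i$ are not all equal.

For distinct $i,j,k$ put $\tau=h_{ij}h_{ik}-h_{ij}h_{jk}-h_{ik}h_{kj}$. The integrability conditions of (\ref{KE}) are $\partial_ih_{ij}=-h_{ij}h_{ji}$ and $\partial_kh_{ij}=\tau$, while $R_{jiik}=0$ reads $2\partial_kh_{ij}=-\tau$. Therefore
\begin{equation}\label{h}
\partial_ih_{ij}=-h_{ij}h_{ji},\qquad \partial_kh_{ij}=0,\qquad h_{ik}(h_{ij}-h_{kj})=h_{ij}h_{jk}.
\end{equation}
Write $j\to i$ if $h_{ij}\not\equiv0$. By the last equation, for distinct indices $k\to j\to i$ implies $k\to i$, while $j\to i$ and $k\to i$ imply $j\to k$ or $k\to j$. Number the variables so that $I=\{1\}\cup\{i:1\to i\}$ is as large as possible. The two rules show that no arrow joins $I$ and its complement. If the complement is not empty, take $\mu_i=1$ on $I$ and $\mu_i=0$ elsewhere.

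Otherwise $h_{i1}\not\equiv0$ for all $i\neq1$. For a nonconstant $\mu_1(z^1)$ set $\mu_i=\mu_1-\mu_1'/h_{i1}$. Then (\ref{mu}) follows from (\ref{h}), the function $\mu_i$ depends on $z^1,z^i$ only, and
$$
h_{i1}\partial_1\mu_i=m_i\mu_1'-\mu_1'',\qquad m_i=h_{i1}+\partial_1\log h_{i1}.
$$
By (\ref{h}), $m_i$ depends on $z^1$ only. It remains to achieve $\partial_1\mu_i=0$ for $i\ne1$.

Suppose that some $h_{1k}\not\equiv0$, and solve $\mu_1''=m_k\mu_1'$. Then $\mu_k=\mu_k(z^k)$ and $\mu_k'=(\mu_k-\mu_1)h_{1k}\not\equiv0$. For $i\neq1,k$, equation (\ref{mu}) gives $\mu_i=\mu_k-\mu_k'/h_{ik}$, which is independent of $z^1$.

Suppose instead that all $h_{1k}$ vanish. Normalize $H_1=1$ and put $a_i=h_{i1}/2$, a function of $z^1$. The curvature $\kappa$, computed on the plane $(1,i)$, is $-a_i'-a_i^2$, so $m_i=a_i-\kappa/a_i$. If $a_i\not\equiv a_k$, then (\ref{h}) gives $h_{ik}=h_{ki}=0$ and $h_{il}h_{kl}=0$ for $l\neq1,i,k$. The plane $(i,k)$ then gives $\kappa=-a_ia_k$, whence $m_i=a_i+a_k=m_k$. Thus all the $m_i$ coincide, and we solve $\mu_1''=m_i\mu_1'$.
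\end{proof}

Consider the pencil $B(z)=zG-A$ on $V$, with $B(\infty)=G|_V$. We call \emph{labels} the numbers $\lambda_\beta\in\C$ for which $V_\beta=\ker B(\lambda_\beta)$ has dimension $d_\beta+1\geq2$, and we abbreviate the subscript $V_\beta$ to $\beta$. We have
\begin{equation}\label{ker}
\ker\big(B(\lambda_\beta)|_E\big)=E_\beta\qquad\text{whenever }x|_{V_\beta}\neq0 .
\end{equation}
Indeed, an element $\xi$ of this kernel satisfies $B(\lambda_\beta)\xi=cx$, and pairing with $V_\beta$ gives $c=0$. Since $L$ is generically diagonalizable, $G|_{E_\beta}$ is generically nondegenerate. So $G|_{V_\beta}$ has corank at most one.

Expanding the minors of $B(z)$ in a basis adapted to $V_\beta$, we obtain polynomials $U_V$, $P_V$ and constants $c_\beta\neq0$ such that
\begin{gather}
x^T\adj B(z)\,x=U_V(z;x)\prod_\beta(z-\lambda_\beta)^{d_\beta},\qquad
\det B(z)=P_V(z)\prod_\beta(z-\lambda_\beta)^{d_\beta},\nonumber\\
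U_V(\lambda_\beta;x)=c_\beta\, q_\beta(x),\qquad P_V(\lambda_\beta)=0.\label{Uq}
\end{gather}
Now $x^T\adj B(z)\,x=q_V\det(z-L)$, and $\adj B$ vanishes only at the labels. Hence $U_V$ has degree $n_V=d_V-\sum d_\beta$ and leading coefficient $q_V$, and its roots are the nonconstant eigenvalues of $L$. Also $\deg P_V\leq n_V+1$. We distinguish three types of spaces $V$.

\begin{enumerate}
\item \emph{Leaf}: $d_V=1$. No pencil is chosen. For a basis $\xi_1,\xi_2$ put $\zeta_V=\xi_2/\xi_1$ and $\omega_V=\xi_1(x)\xi_2(v)-\xi_2(x)\xi_1(v)$. Then $\gamma_V=\omega_V^2/q_V$, and the KS algebra is $\C\,\omega_V^2$.

\item \emph{Product}: $\det B\equiv0$. Then $\adj B=f(z)\,w(z)\otimes w(z)$, with $w$ a polynomial vector without zeros. Nonconstant eigenvalues are simple, so the roots of $w(z)(x)$ do not depend on $x$, and $w$ must be constant. Thus $Ar_V=0$, $n_V=0$ and $V/\C r_V=\bigoplus_\beta V_\beta/\C r_V$, with at least two summands.

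\item \emph{Confocal}: $\det B\not\equiv0$. Then $n_V\geq1$. Otherwise $P_V$ would have at most one root and $L$ would be a constant multiple of the identity.
\end{enumerate}

For confocal $V$ we use the generating function of the theory of confocal quadrics (see \cite{Mo}):
$$
u_V(z;x,v)=x^TB(z)^{-1}v,\qquad \Phi_V(z)=u_V(z;x,v)^2-u_V(z;x,x)\,u_V(z;v,v).
$$
Here $u_V(z;x,x)=U_V/P_V$, and $\Phi_V(z)$ is a Killing tensor, being quadratic in $x\wedge v$. When $u_V(z;x,x)\neq0$, the vector $B(z)^{-1}\big(v-x\,u_V(z;x,v)/u_V(z;x,x)\big)$ lies in $E$, and so
\begin{equation}\label{schur}
(B(z)|_E)^{-1}(v,v)=-\frac{\Phi_V(z)}{u_V(z;x,x)} .
\end{equation}
Put $K_V(z)=-\Phi_V(z)P_V(z)\prod_\beta(z-\lambda_\beta)$. At a generic point, (\ref{schur}) identifies $K_V(z)$ with the operator $q_V\chi(z)(z-L)^{-1}$, where $\chi$ is the minimal polynomial of $L$. So $K_V$ is a polynomial in $z$ of degree $\deg\chi-1\geq1$. Its values at the roots of $\chi$ are nonzero multiples of the spectral projectors of $L$. Its coefficients are therefore \emph{linearly independent} elements of the KS algebra.

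\begin{Prop}\label{tree}
A KS algebra $\KS_V$ on $Q_V$ induces KS algebras $\KS_\beta\subset\KS_V$ on the spaces $Q_\beta$. It is spanned by them and, if $V$ is confocal, by the coefficients of $K_V$.

Iteration from $V_0$ attaches to $\KS$ a tree of subspaces, called \emph{nodes}, in which the \emph{children} of $V$ are the $V_\beta$. The roots $z_{V,i}$ of the polynomials $U_V$ and the functions $\zeta_V$ of the leaves are separable variables of $\KS$, and at generic points
\begin{equation}\label{theta}
g(v,\D x)=\frac12\sum_{V\ \mathrm{confocal}}\ \sum_i u_V(z_{V,i};x,v)\,\D z_{V,i}
+\sum_{V\ \mathrm{leaf}}\omega_V\frac{\D\zeta_V}{q_V(1,\zeta_V)} .
\end{equation}
\end{Prop}

\begin{proof}
The eigenspace $E_\beta$ is spanned by some of the differentials $\D z^a$. It is also the conormal space of the fibres of $x\mapsto[x|_{V_\beta}]$. So these $z^a$ are local coordinates on $Q_\beta$. By homogeneity, $\sum_aH_a(\D z^a)^2=\gamma_\beta$ is a constant multiple of $q_\beta$ times the metric of $Q_\beta$. By (\ref{Uq}), $q_\beta$ does not depend on the $z^a$. Hence the $h_{ab}$ are the same for $Q_\beta$ and $Q_V$, and the system (\ref{KE}) of $Q_\beta$ is completely integrable.

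Its solutions form a KS algebra $\KS_\beta$. They are quadratic forms in $(x\wedge v)|_{V_\beta}$, so they are Killing tensors of $Q_V$. Being diagonal, they belong to $\KS_V$. Together with the spectral projectors of $L$ they span all diagonal tensors at a generic point, which proves the spanning statement. The statement on the variables follows from Lemma \ref{conc}.

For a product node $\gamma_V=\sum\gamma_\beta$. For a confocal node, the sum of the residues of $(B(z)|_E)^{-1}(v,\D x)$ at finite $z$ is $\gamma_V(v,\D x)$. The residue at $\lambda_\beta$ is $\gamma_\beta(v,\D x)$. By the polarization of (\ref{schur}), the residue at a root $z_i$ of $U_V$ is
$$
-\frac{u_V(z_i;x,v)\,u_V(z_i;x,\D x)}{\partial_zu_V(z_i;x,x)}=\frac12u_V(z_i;x,v)\,\D z_i ,
$$
where we differentiated $u_V(z_i;x,x)=0$. Induction gives (\ref{theta}).
\end{proof}

For a real algebra, the forms $A$ with diagonal $L$ form a space invariant under conjugation. We may therefore choose real pencils at real nodes and conjugate pencils at conjugate nodes, and we fix one such tree. The variables are then real or conjugate in pairs, and by (\ref{theta}) the momentum of $z_{V,i}$ satisfies the separated equation $4p^2=\Phi_V(z_{V,i})$.

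\section{\large Separation of variables across the singular surfaces}

The \emph{focal set} $F$ is the set of points $x$ for which some node $V$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $x|_V=0$;
\item[(b)] $V$ is confocal and $x|_V=B(\lambda)\xi$ with $B(\lambda)(\xi,\xi)=0$, for some $\xi\in V$ and some $\lambda\in\C\cup\{\infty\}$ at which $B(\lambda)$ has corank exactly one;
\item[(c)] $V$ is confocal and $U_V(z;x)=0$ for all $z$;
\item[(d)] $V$ is a product node and $r_V(x)=0$.
\end{itemize}
Condition (b) describes the focal quadrics of the pencil. The kernel of $B(\lambda)|_E$ is $\{\xi\in E: B(\lambda)\xi\in\C x\}$. Hence, for $V$ confocal, $x|_V\neq0$ and $\lambda$ not a label,
\begin{equation}\label{cork}
B(\lambda)|_E\text{ has corank}\geq2\iff\text{(b) holds for }V\text{ and }\lambda .
\end{equation}

We say that $\KS_V$ is \emph{independent at} $x\in V^*$ if the linear map
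$$
\delta_v:\KS_V\to E_V(x),\qquad K\mapsto\frac{\partial K}{\partial v}(x,v),
$$
is injective for some $v$, and hence for generic $v$. For $x\neq0$ both spaces have dimension $d_V$, so this is equivalent to surjectivity. We must allow $q_V(x)=0$ here, because a point of $Q$ may project to a point at infinity of $Q_V$.

\begin{Lem}\label{rank}
$\KS_V$ is independent at $x\in V^*$ if and only if none of (a)--(d) holds for $V$ or for a descendant of $V$.
\end{Lem}

\begin{proof}
We use induction on the tree. At $x=0$ all the tensors vanish, and for a leaf there is no other obstruction. Independence of $\KS_V$ implies that of each $\KS_\beta$. So we may assume that all the $\KS_\beta$ are independent at $x$; in particular $x|_{V_\beta}\neq0$. For generic $v$ we then have $\delta_v\KS_\beta=E_\beta$ for all $\beta$. Put $E'=\sum E_\beta$.

Let $V$ be a product node. Independence means $E'=E$, and $\sum\dim E_\beta=\dim E$. If $r_V(x)\neq0$, then $E\cong V/\C r_V$ and $E'=E$. If $r_V(x)=0$, all the $E_\beta$ contain $r_V$, so $E'\neq E$.

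Let $V$ be confocal and suppose that (c) holds. Then $\Phi_V=u_V(z;x,v)^2$ is the square of a rational function of $z$, for every $v$. If $\KS_V$ were independent at $x$, the values of the linearly independent coefficients of $K_V$ would fill an open set as $v$ varies. Since $\deg K_V\geq1$, for some $v$ the polynomial $K_V$ would have a simple root that is not a root of $P_V$. This would be a simple zero of $\Phi_V$, which is impossible.

Finally, let $V$ be confocal and suppose that (c) fails. The pencil $C(z)=B(z)|_E$ is nondegenerate at some $z_0\in\C$. The operator $T=C(z_0)^{-1}G|_E$ is self-adjoint for $C(z_0)$, and
$$
C(z)=C(z_0)\big(1+(z-z_0)T\big).
$$
Thus the eigenspaces of $T$ are the nonzero kernels of the forms $C(\lambda)$, $\lambda\in\C\cup\{\infty\}$. By (\ref{ker}), $E'$ is a sum of eigenspaces.

By (\ref{schur}), $\delta_v$ maps the span of the coefficients of $K_V$ onto the span of the vectors $C(z)^{-1}v$. This is the cyclic subspace of $T$ generated by $C(z_0)^{-1}v$. By Proposition \ref{tree}, independence therefore means that $T$ has a cyclic vector on $E/E'$. The dual of $E/E'$ is the $C(z_0)$-orthogonal space $E'^\perp$. So $\KS_V$ is independent at $x$ if and only if
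\begin{equation}\label{crit}
\dim\big(E'^\perp\cap\ker C(\lambda)\big)\leq1\qquad\text{for all }\lambda\in\C\cup\{\infty\}.
\end{equation}
Distinct eigenspaces of $T$ are orthogonal. If $\lambda$ is not a label, then $\ker C(\lambda)\subset E'^\perp$, and by (\ref{cork}) the inequality (\ref{crit}) is the negation of (b).

If $\lambda=\lambda_\beta$, the intersection in (\ref{crit}) is the radical of $C(z_0)|_{E_\beta}=(z_0-\lambda_\beta)G|_{E_\beta}$. Suppose that it has dimension at least two. Then $V_\beta$ is not a leaf, $G|_{V_\beta}$ has corank one, and $x|_{V_\beta}=G\xi$ for some null $\xi\in V_\beta$. If $V_\beta$ is confocal, this is (b) with $\lambda=\infty$. If $V_\beta$ is a product node, it implies (d). Both are excluded by the induction hypothesis, so the labels impose no further condition.
\end{proof}

\begin{Prop}\label{sing}
A point of $Q$ lies outside $\Sigma$ if and only if $q_V\neq0$ for all nodes and $U_V$ has simple roots for all confocal nodes. Moreover $F\cap Q\subset\Sigma$.
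\end{Prop}

\begin{proof}
Assume the conditions. By (\ref{Uq}) no label is a root of $U_V$, so $E_V$ is the orthogonal sum of the $E_\beta$ and of $n_V$ eigenlines of $L$. The projectors on these lines are multiples of values of $K_V$. By induction, the values of $\KS_V$ are all the tensors diagonal in some orthogonal frame.

Conversely, let $x\notin\Sigma$. The values of $\KS$ at $x$ are all the tensors diagonal in an orthogonal frame. So $\KS$ is independent at $x$, and $x\notin F$. The operator $L$ of $V_0$ is diagonalizable at $x$: this is clear for a product node, and follows from (\ref{schur}) for a confocal one. By (\ref{ker}) and (\ref{cork}) its eigenspaces are the $E_\beta$ and some lines. Hence the roots of $U_{V_0}$ are simple and differ from the labels, and $q_\beta(x)\neq0$. The values of $\KS_\beta$ form a $d_\beta$-dimensional space of diagonal operators with range in $E_\beta$, so they are all the diagonal operators of $E_\beta$. The argument can now be repeated for $V_\beta$.
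\end{proof}

A \emph{complete integral} near $x_0\in Q$ is a smooth real function $W(x,c)$, $c\in\mathbb R^n$, defined near some $(x_0,c_0)$, such that $g^{-1}(\D W,\D W)$ depends on $c$ only and $\det(\partial^2W/\partial x\,\partial c)\neq0$. The determinant is taken in a regular chart of $Q$ and must be nonzero at $x_0$ too. We call $W$ \emph{separated} if outside $\Sigma$ it is locally a sum of functions $W_i(z^i,c)$ of the real or complex variables of $\KS$, that is, if $\partial_i\partial_jW=0$ for $i\neq j$.

\begin{Teo}\label{main}
Let $\KS$ be a KS algebra on $Q$. A separated complete integral exists near $x_0\in Q$ if and only if $x_0\notin F$. In this case it can be chosen real analytic, with the values of a basis of $\KS$ as parameters.
\end{Teo}

\begin{proof}
Regard a basis $K_1,\dots,K_n$ of $\KS$ as functions on $T^*Q$ and put $J(x,p)=\det(\partial K_a/\partial p_b)$. By Lemma \ref{rank}, the polynomial $J(x_0,\cdot)$ vanishes identically if and only if $x_0\in F$.

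If $x_0\notin F$, choose a real $p_0$ with $J(x_0,p_0)\neq0$. The equations $K_a(x,p)=c_a$ have a real analytic solution $p(x,c)$ through $p_0$. The $K_a$ are in involution, so $p=\D W$ for a real analytic $W$, and $\det(\partial^2W/\partial x\,\partial c)=1/J\neq0$. Outside $\Sigma$, the St\"ackel relations (see \cite{DR1} for complex variables) express $(\partial_iW)^2$ as a function of $z^i$ and $c$. So $W$ is separated.

Conversely, let $W$ be a separated complete integral near $x_0$. Equations (\ref{KE}) can be written as $\partial_j(k_i/H_i)=k_j\,\partial_j(1/H_i)$. Hence, outside $\Sigma$,
$$
\partial_j\big(K(x,\D W)\big)=k_j\,\partial_j\big(g^{-1}(\D W,\D W)\big)=0\qquad (K\in\KS).
$$
Since $\Sigma$ is nowhere dense, $K_a(x,\D W)=\varphi_a(c)$ on a full neighbourhood of $x_0$. It follows that
$$
J(x,\D W)\,\det\frac{\partial^2W}{\partial x\,\partial c}=\det\frac{\partial\varphi}{\partial c}.
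$$
If $x_0\in F$, setting $x=x_0$ shows that the right side vanishes for all $c$. Then $J$ vanishes on the open image of $(x,c)\mapsto(x,\D W)$, hence everywhere. This is false outside $\Sigma$.
\end{proof}

\begin{Teo}\label{size}
The set $F\cap Q$ is the union of an algebraic subset of codimension at least two and of the sections $r_V=0$, where $V$ runs over the product nodes with $r_V$ nonconstant on $Q$. Those sections which are hypersurfaces are null and totally geodesic.

On three-dimensional Minkowski space there are no such nodes. Hence every KS algebra there admits real analytic separated complete integrals near all points outside an algebraic set of dimension at most one.
\end{Teo}

\begin{proof}
The conditions (a)--(d) are homogeneous, so it suffices to bound the complex codimension of the cones that they define. For (a) it is $\dim V\geq2$. Condition (b) gives finitely many quadric cones, each a hypersurface of the hyperplane $B(\lambda)V$.

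For generic $z$, the form $U_V(z;\cdot)$ is a multiple of $B(z)^{-1}$. It has rank at least three and is irreducible. If (c) held on a hypersurface, all these forms would be proportional, and the roots of $U_V$ would be constant. This is false, since $U_V$ has $n_V\geq1$ nonconstant roots.

There remains (d). If $r_V$ is constant on $Q$, it does not vanish there. If it vanishes on a hypersurface of $Q$, it is proportional to a real linear function. The hypersurface is then totally geodesic, and it is null because $G(r_V,r_V)=0$.

Finally, let $Q$ be flat with $n=3$, and let $V$ be a product node with $r_V\notin\C r_{V_0}$. Then $r_{V_0}\notin V$, because $G|_V$ has corank one. Since $\dim V\geq3$, the space $V$ is a complement of the kernel of $G$. So $G|_V$ is nondegenerate, a contradiction.
\end{proof}

Where variables collide and turn complex, the integral is given by an explicit quadrature. Let $Q'\subset Q$ be the set where all $q_V$ are nonzero and, for every confocal node, $U_V$ and $P_V$ have no common root. If $\ker B(\lambda)=\C w$, then $U_V(\lambda;x)$ is a nonzero multiple of $w(x)^2$. Together with (\ref{Uq}), this shows that $Q'\cap F=\emptyset$, and that $Q\setminus Q'$ is contained in the union of $\Sigma$ and finitely many hyperplanes. The roots of $U_V$ may have any multiplicity on $Q'$.

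\begin{Prop}\label{quad}
Near $x_0\in Q'$, for generic $p_0$ and up to a function of $c$, the integral of Theorem \ref{main} is
\begin{equation}\label{W}
W=\sum_{V\ \mathrm{confocal}}\frac1{2\pi i}\oint f_V(z,c)\,\frac{\partial_zU_V(z;x)}{U_V(z;x)}\,\D z
+\sum_{V\ \mathrm{leaf}}\omega_V(c)\int\frac{\D\zeta_V}{q_V(1,\zeta_V)} .
\end{equation}
Here the contour consists of small circles around the distinct roots of $U_V(z;x_0)$, and inside each circle $f_V$ is a holomorphic solution of $4(\partial_zf_V)^2=\Phi_V(z;c)$. The symbols $\Phi_V(z;c)$ and $\omega_V(c)$ denote the values of these first integrals on the graph of $\D W$.
\end{Prop}

\begin{proof}
Choose the bases of the leaves with $\xi_1(x_0)\neq0$. Let $\lambda$ be a root of $U_V(z;x_0)$. The tensor $K_V(\lambda)$ is nonzero, because the coefficients of $K_V$ are independent. As $x_0\notin F$, it does not vanish at $x_0$. So for generic $p_0$, with velocity $v_0$, we have $u_V(\lambda;x_0,v_0)^2=\Phi_V(\lambda;c_0)\neq0$.

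Near $\lambda$, let $2\partial_zf_V$ be the branch of $\sqrt{\Phi_V}$ with value $u_V(\lambda;x_0,v_0)$ at $(\lambda,c_0)$. By continuity, $u_V(z_i;x,v)=2\partial_zf_V(z_i,c)$ on the graph of $\D W$, for \emph{every} root $z_i$ near $\lambda$. The contour integral equals $\sum_if_V(z_i,c)$. By (\ref{theta}), the two sides of (\ref{W}) have the same differential at generic points, and both are analytic.
\end{proof}

\section{\large Domains of the complex variables}

Let $\mathcal C$ be the product of the following spaces: for each confocal node, the monic polynomials of degree $n_V$ coprime to $P_V$; for each leaf, the subset $q_V\neq0$ of the projective line $\mathbb P(V^*)$. Let $Q'_\C\subset Q_{V_0}$ be defined by the same conditions as $Q'$. The polynomials $U_V/q_V$ and the points $[x|_V]$ define a map $Z:Q'_\C\to\mathcal C$.

On a connected component $\Omega$ of $Q'\setminus\Sigma$ we define numbers $s_V$ as follows. For a real confocal node, $s_V$ is the number of roots of $U_V$ in the upper half-plane. From each pair of non-real conjugate confocal nodes we select one, and put $s_V=n_V$.

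\begin{Teo}\label{cover}
The map $Z$ is a finite unramified covering. For every component $\Omega$ of $Q'\setminus\Sigma$:
\begin{enumerate}
\item $\Omega$ is a finite covering of a product of a cell, some circles, and spaces of $s_V$ unordered distinct points in planes with finitely many punctures; in particular it is aspherical;
\item the monodromy group of the separable variables on $\Omega$ is the product of the symmetric groups on $s_V$ letters.
\end{enumerate}
In Lorentzian signature the variables are single-valued on every component of $Q\setminus\Sigma$.
\end{Teo}

\begin{proof}
The space $Q_{V_0}$ covers $\{q_{V_0}\neq0\}\subset\mathbb P(V_0^*)$ once or twice, so we can work projectively, one node at a time. Put $Y_\beta=\{q_\beta\neq0\}\subset\mathbb P(V_\beta^*)$. For a product node, restriction is an isomorphism from $\{q_V\neq0\}$ to $\prod Y_\beta$.

For a confocal node, regard $U_V$ and $P_V$ as binary forms of degrees $n_V$ and $n_V+1$. Change the basis of the pencil so that $B=sB_0-B_1$ with $B_0$ invertible. The forms of degree $n_V$ are then the elements of the algebra $\mathcal A=\C[s]/(P_V)$, and those coprime to $P_V$ are its units. By induction on the tree, it suffices to prove that
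$$
\pi:\{[x]:U_V(\cdot\,;x)\in\mathcal A^\times\}\to(\mathcal A^\times/\C^\times)\times\prod Y_\beta,\qquad
[x]\mapsto\big([U_V],[x|_{V_\beta}]\big)
$$
is a finite covering. Both sides have dimension $d_V$.

Let $N=B_1B_0^{-1}$. The matrix $P_V(s)B(s)^{-1}$ is polynomial, so $P_V(N)=0$, and $\mathcal A^\times$ acts on $V^*$ by $x\mapsto f(N)x$. The operator $N$ is self-adjoint for $B_0^{-1}$, and $\big(f(N)^2-f(s)^2\big)(s-N)^{-1}$ is polynomial in $s$. Therefore
$$
U_V\big(s;f(N)x\big)\equiv f(s)^2\,U_V(s;x)\pmod{P_V}.
$$
Every unit of $\mathcal A$ is a square, so this action is transitive on the first factor. It only rescales $x|_{V_\beta}$, because $V_\beta$ is an eigenspace of the transpose of $N$.

For $\xi,\eta\in V_\beta$ consider the linear vector field $X=\xi(x)G\eta-\eta(x)G\xi$ on $V^*$. Since $B(z)^{-1}G\eta=\eta/(z-\lambda_\beta)$, and likewise for $\xi$, we have $u_V(z;x,X)=0$. So $X$ preserves $U_V$ and commutes with $N$. It leaves the restrictions to the other children unchanged, since distinct children are $G$-orthogonal. Taking $\xi(x)=1$ and $\eta\in E_\beta$, we see that these fields span the tangent spaces of the connected manifold $Y_\beta$.

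Thus $\pi$ is equivariant for a Lie group that is transitive on its target, and so it is a fibre bundle. Its fibres are algebraic and of dimension zero, hence finite.

Complex conjugation acts on $\mathcal C$ and commutes with $Z$. By uniqueness of lifts, a real path lifted from a real point stays real. Hence $\Omega$ covers a component of the set of real points of $\mathcal C$ at which all discriminants are nonzero. Such a component is a product of the following factors:
\begin{itemize}
\item for a real confocal node, a cell, described by the ordered real roots in the intervals cut out by the real roots of $P_V$, and the configurations of $s_V$ points in the upper half-plane minus the roots of $P_V$;
\item for two conjugate confocal nodes, the configurations of $n_V$ points in $\C$ minus the roots of $P_V$;
\item for a real leaf, an interval or a circle, and for two conjugate leaves, $\C$ or $\C^\times$.
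\end{itemize}
These spaces are aspherical \cite{FN}, which proves 1.

A loop in $\Omega$ can only permute the points within each configuration. Conversely, bring two of them into a small disc containing no other root of $U_VP_V$, exchange them there, and go back along the same path. This loop is contractible in the real part of $\mathcal C$, where collisions are allowed. Its lift is therefore closed. So all transpositions occur, which proves 2.

Finally, the differentials of a conjugate pair of variables span a real plane of signature $(1,1)$, and these planes are mutually orthogonal. In Lorentzian signature there is thus at most one pair. On a component of $Q\setminus\Sigma$, the real roots of each $U_V$ are then distinguished by their order, and two conjugate roots by the sign of their imaginary part.
\end{proof}

\section{\large Examples}

\emph{The web of \cite{DR2}.} Let $g=-\D t^2+\D x_1^2+\D x_2^2$ and $a>1$. In the basis $(r,t,x_1,x_2)$, where $r=1$ on $Q$, take $B(z)=\mathrm{diag}(1,-z,z-a,z-1)$. The tree has one node, and its variables $\mu,\nu,\rho$ are defined by
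$$
1-\frac{t^2}{z}+\frac{x_1^2}{z-a}+\frac{x_2^2}{z-1}=\frac{(z-\mu)(z-\nu)(z-\rho)}{z(z-1)(z-a)} .
$$
The residues of this identity give the coordinate transformation of \cite{DR2}. The singular surfaces excluded there are the zeros of the discriminant of the numerator. By Theorem \ref{main}, separation fails only on the three conics
$$
t=0,\ \ \frac{x_1^2}{a}+x_2^2=1;\qquad
x_1=0,\ \ \frac{t^2}{a}-\frac{x_2^2}{a-1}=1;\qquad
x_2=0,\ \ t^2+\frac{x_1^2}{a-1}=1 .
$$
Near a point where $\mu=\nu\neq\rho$ and $tx_1x_2\neq0$, formula (\ref{W}) gives $W=f(\mu)+f(\nu)+\tilde f(\rho)$, where $f$ and $\tilde f$ solve
$$
4f'(z)^2=-\frac{c_1z^2+c_2z+c_3}{z(z-1)(z-a)},\qquad c_1=g(v,v).
$$
This single analytic function is the real separated integral on one side of the surface and the complex one on the other side. On the curves $1<\mu=\nu=\rho<a$ the same holds with $\tilde f=f$.

\medskip
\emph{A hypersurface that cannot be crossed.} On four-dimensional Minkowski space, with $g=2\,\D y_+\D y_-+\D x_1^2+\D x_2^2$, put $\sigma=2y_+y_-+x_1^2+x_2^2$. The tensors
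$$
g,\qquad \sigma g-\tfrac14\D\sigma^2,\qquad (y_+\D x_j-x_j\D y_+)^2\quad(j=1,2)
$$
span the KS algebra of the variables $\sigma$, $y_+^2/\sigma$, $x_1/y_+$, $x_2/y_+$. The span of $y_+,x_1,x_2$ is a product node, and the last two tensors are linearly dependent at each point of the null hyperplane $y_+=0$. So the hyperplanes of Theorem \ref{size} do occur, already in dimension four.

\medskip
\emph{Multivalued variables.} Let $P(z)=\prod_{j=1}^4(z-a_j)$, with distinct real $a_j$, and let $\varepsilon_j$ be the sign of $P'(a_j)$. The metric $\sum\varepsilon_j\D x_j^2$ has signature $(2,2)$. Consider the web whose variables are the roots of
$$
U(z)=P(z)\Big(1+\sum_j\frac{\varepsilon_jx_j^2}{z-a_j}\Big).
$$
Every real monic quartic $U$ without real roots is attained, with $x_j^2=U(a_j)/|P'(a_j)|$. Thus some component $\Omega$ has $s_{V_0}=2$, and by Theorem \ref{cover} a loop in $\Omega$ exchanges the two conjugate pairs. In this signature the complex variables cannot be defined as single-valued functions off the singular set, although the polynomial $U$ is defined on the whole space.

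\end{document}
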